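\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{property}{Property}

\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\us}{\underline{s}}
\newcommand{\ut}{\underline{t}}

\title[The Euler scheme for RDEs: an elementary proof]{An elementary proof of the convergence of the Euler scheme for c{\`a}dl{\`a}g rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  A short and self-contained proof is given of the theorem of Allan, Kwossek, Liu and Pr{\"o}mel on the first order Euler scheme for rough differential equations driven by c{\`a}dl{\`a}g paths with Property (RIE), including its rate of convergence in variation norm. The continuity of the It{\^o}--Lyons map is not used. Both the consistency and the stability of the scheme are instead deduced from one a priori estimate, which is proved in a few lines, without localization in time or a separate treatment of jumps.
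\end{abstract}

\maketitle

\section{Introduction}

The most direct way to approximate a differential equation
\begin{equation}\label{eq:RDE}
  Y_t = y_0 + \int_0^t b(s,Y_s) \dd s + \int_0^t \sigma(s,Y_s) \dd \bX_s, \qquad t \in [0,T],
\end{equation}
driven by a rough path $\bX = (X,\X)$, is to freeze its coefficients between the points of a partition $\cP^n = \{0 = t^n_0 < \cdots < t^n_{N_n} = T\}$. This gives the first order Euler scheme
\begin{equation}\label{eq:Euler}
  Y^n_t = y_0 + \sum_{k \,:\, t^n_{k+1} \leq t} \Big( b(t^n_k,Y^n_{t^n_k}) (t^n_{k+1} - t^n_k) + \sigma(t^n_k,Y^n_{t^n_k}) (X_{t^n_{k+1}} - X_{t^n_k}) \Big).
\end{equation}
Rough differential equations (RDEs) such as \eqref{eq:RDE} were introduced by Lyons \cite{Lyo98}; for drivers with jumps, see \cite{FZ18}. Their solutions depend on the iterated integrals $\X$, which the scheme does not see, so convergence requires a hypothesis linking $\X$ to the partitions. Davie \cite[Theorem~7.1]{Dav08} found one for H{\"o}lder paths and equidistant partitions. Allan, Kwossek, Liu and Pr{\"o}mel \cite[Theorem~2.3]{AKLP23} proved convergence in variation norm, with a rate, for all c{\`a}dl{\`a}g paths with the more general Property (RIE) of \cite{PP16,ALP24}.

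Their proof, which is the only one known to us, has three parts. The step approximations of $X$ are lifted to rough paths and shown to converge to $\bX$. The scheme is identified with the solution of an RDE driven by these lifts, through a theorem on Riemann sums for rough integrals. Finally, one applies the local Lipschitz continuity of the It{\^o}--Lyons map for equations with jumps and a Young drift. The main analytic work lies in this last part \cite[Appendix~A]{AKLP23}. It takes the estimates of \cite{FZ18} for differences of controlled paths and of rough integrals, closes them on short intervals, and patches the results together across the large jumps.

The purpose of this note is to prove the same theorem from the definitions alone, with none of these three parts. The proof rests on one a priori bound for a single solution (Lemma~\ref{lem:a priori}). Since the vector field is bounded, the remainder of a solution satisfies a \emph{sublinear} inequality in terms of itself. This closes at once on the whole time interval, however large the jumps are. The bound is then used in two ways. Applied to $Y$ between partition points, it shows that $Y$ satisfies the Euler recursion up to a small residual (Lemma~\ref{lem:consistency}). Applied to the triple formed by $Y$, $Y^n$ and their normalized difference, it shows that a small residual causes a small error (Lemma~\ref{lem:stability}). We never estimate a distance between rough paths or between controlled paths. As a by-product, $b$ need only be bounded and Lipschitz, and the constant does not depend on $X_0$.

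Several ideas come from earlier work, the closest being \cite{Dav08}. A priori bounds of this kind appear in \cite[Lemma~3.4]{Dav08}, where they are proved by induction on short intervals, and are applied to an enlarged system to obtain Lipschitz dependence on the initial value. The doubling count which ends the proof of Lemma~\ref{lem:stability} is close to the proof of \cite[Theorem~3.6]{Dav08}. It is a simple form of the rough Gronwall lemma of \cite{DGHT19}, a discrete version of which is used in \cite{BFT23} to prove stability of rough difference equations. Estimating the omitted second order terms as a Young sum is in the spirit of \cite[Section~7]{Dav08} and \cite{LT19}, and the latter paper also treats the normalized error of a scheme as a component of a rough path. Lemma~\ref{lem:sewing} is Young's classical argument \cite{You36}, the estimate behind the sewing lemma of \cite{Gub04,FdLP06}. Our contribution is the short global proof of the a priori bound, and the reduction of the whole theorem to it.

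\medskip

\noindent \textbf{Organization of the paper:} Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:theorem} states the theorem. The a priori bound is established in Section~\ref{sec:a priori}, and the theorem is deduced from it in Section~\ref{sec:error}.

\section{The Euler scheme under Property (RIE)}

\subsection{Preliminaries on rough differential equations}\label{sec:prelim}

Fix $T > 0$ and $2 < p < p' < 3$, and put $\alpha := \frac{1}{p'} \in (\frac{1}{3},\frac{1}{2})$. As usual, $C^k_b$ denotes the space of bounded functions with bounded continuous derivatives up to order $k$, and $X_{s,t} := X_t - X_s$ for a path $X$.

Let $J \subseteq [0,T]$ be an interval or a finite set. For a function $\Xi$ of pairs $s \leq t$ in $J$, set
\begin{equation*}
  \delta\Xi_{s,u,t} := \Xi_{s,u} + \Xi_{u,t} - \Xi_{s,t} \qquad \text{and} \qquad \|\Xi\|_{r,[s,t]}^r := \sup_{\cP} \sum_{[u,u'] \in \cP} |\Xi_{u,u'}|^r,
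\end{equation*}
where $\cP \subseteq J$ runs over the partitions of $[s,t]$. We write $\|\Xi\|_r$ for the $r$-variation over all of $J$. The $r$-variation of a path is that of its increments.

A \emph{control} is a finite nonnegative function $w$ with $w(s,u) + w(u,t) \leq w(s,t)$ for $s \leq u \leq t$. No continuity is assumed. If $v$ and $w$ are controls, then so is $v + w$ and, by H{\"o}lder's inequality, so is $v^a w^c$ whenever $a, c \geq 0$ and $a + c \geq 1$. When finite, $\|\Xi\|_{r,[s,t]}^r$ is the smallest control which dominates $|\Xi_{s,t}|^r$. \emph{In estimates, a control written without arguments is evaluated at $(s,t)$.}

Let $X \colon J \to \R^d$, and let $\X$ be an $\R^{d \times d}$-valued function satisfying Chen's relation $\delta\X_{s,u,t} = -X_{s,u} \otimes X_{u,t}$. Given $F \in C^2_b(\R^e;\cL(\R^d;\R^e))$, define the bounded Lipschitz function $G$ by $G(z)(x \otimes x') := (\D F(z)[F(z)x])x'$. For a path $Z \colon J \to \R^e$, put
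\begin{equation}\label{eq:germ}
  R_{s,t} := Z_{s,t} - F(Z_s) X_{s,t} \qquad \text{and} \qquad \Xi_{s,t} := F(Z_s) X_{s,t} + G(Z_s) \X_{s,t}.
\end{equation}
Given also a path $B \colon J \to \R^e$, we say that $Z$ \emph{solves $\d Z = F(Z) \dd \bX + \d B$ on $J$} if $\|R\|_{p/2} < \infty$ and
\begin{equation}\label{eq:solution}
  Z_{s,t} = B_{s,t} + \lim_{\cP} \sum_{[u,u'] \in \cP} \Xi_{u,u'} \qquad \text{for all } s < t \text{ in } J,
\end{equation}
the limit being taken under refinement of the partition $\cP \subseteq J$ of $[s,t]$. For an interval $J$ this limit is the rough integral. For a finite set $J$ it is the sum over consecutive points, and \eqref{eq:solution} is a recursion.

A path $Y$ solves the RDE \eqref{eq:RDE} if $Y_0 = y_0$ and $Z_t = (t,Y_t)$ is a solution on $[0,T]$ with $F = (0,\sigma)$ and $B_t = (t,\int_0^t b(s,Y_s) \dd s)$. This spells out the usual definition by controlled paths; see also Remark~\ref{rem:solution}.

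\subsection{The convergence theorem}\label{sec:theorem}

For $t \in [0,T]$, let $\ut := \max(\cP^n \cap [0,t])$, the dependence on $n$ being understood. For a c{\`a}dl{\`a}g path $X \colon [0,T] \to \R^d$, set
\begin{equation*}
  X^n_t := X_{\ut}, \qquad I^n_t := \sum_{k=0}^{N_n-1} X_{t^n_k} \otimes X_{t^n_k \wedge t,t^n_{k+1} \wedge t}, \qquad \X^n_{s,t} := I^n_{s,t} - X_s \otimes X_{s,t}.
\end{equation*}

\begin{property}[\textbf{RIE}]
  The path $X$ has this property relative to $p$ and $(\cP^n)_{n \in \N}$ if the mesh sizes $|\cP^n|$ tend to zero and
  \begin{enumerate}
    \item[(i)] $\|X^n - X\|_\infty \to 0$,
    \item[(ii)] $\|I^n - I\|_\infty \to 0$ for some path $I =: \int_0^\cdot X_u \otimes \d X_u$,
    \item[(iii)] for some control $w_0$, we have $|X_{s,t}|^p \leq w_0(s,t)$ for all $s \leq t$ in $[0,T]$, and $|\X^n_{s,t}|^{p/2} \leq w_0(s,t)$ for all $n$ and all $s \leq t$ in $\cP^n$.
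  \end{enumerate}
\end{property}

Every control which is admissible in the formulation of \cite{AKLP23} satisfies (iii). The \emph{canonical lift} $\bX = (X,\X)$ is defined by $\X_{s,t} := I_{s,t} - X_s \otimes X_{s,t}$. By their form, both $\X$ and $\X^n$ satisfy Chen's relation over $X$. Note also that $\X^n_{s,t} = 0$ when $s$ and $t$ are consecutive points of $\cP^n$.

\begin{theorem}[{cf.~\cite[Theorem~2.3]{AKLP23}}]\label{thm:main}
  Let $b \colon \R^{1+m} \to \R^m$ be bounded and Lipschitz, and let $\sigma \in C^3_b(\R^{1+m};\cL(\R^d;\R^m))$. Let $X$ have Property \textup{(RIE)} relative to $p \in (2,3)$ and $(\cP^n)_{n \in \N}$, let $Y$ solve \eqref{eq:RDE} driven by the canonical lift, and let $Y^n$ be given by \eqref{eq:Euler}. Then, for all $p' \in (p,3)$ and $q \in (1,2)$ with $\frac{1}{p'} + \frac{1}{q} > 1$, and all $n \in \N$,
  \begin{equation}\label{eq:rate}
    \|Y^n - Y\|_{p'} \leq C \Big( |\cP^n|^{1 - \frac{1}{q}} + \|X^n - X\|_\infty^{1 - \frac{p}{p'}} + \|I^n - I\|_\infty^{1 - \frac{p}{p'}} \Big),
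  \end{equation}
  where $C$ depends only on $p, p', q, \|b\|_\infty, \mathrm{Lip}(b), \|\sigma\|_{C^3_b}, T$ and $w_0(0,T)$. In particular, $\|Y^n - Y\|_{p'} \to 0$ for every $p' \in (p,3)$.
\end{theorem}

\begin{remark}
  In \cite{AKLP23} it is assumed that $b \in C^2_b$, and $C$ may also depend on $|X_0|$. As there, we do not track the dependence of constants on the dimensions. The theorem is a statement about a given solution $Y$. For the existence of solutions see \cite{FZ18,AKLP23}; no well-posedness result is used below, and uniqueness follows from \eqref{eq:rate}.
\end{remark}

\subsection{An a priori estimate}\label{sec:a priori}

We begin with Young's bound on Riemann sums.

\begin{lemma}\label{lem:sewing}
  Let $\omega$ be a control and $\theta > 1$, and let $\Xi$ be any function with $|\delta\Xi_{s,u,t}| \leq K \omega(s,t)^\theta$ for all $s < u < t$ in $J$. Then every partition $\cP \subseteq J$ of an interval $[s,t]$ satisfies
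  \begin{equation*}
    \Big| \sum_{[u,u'] \in \cP} \Xi_{u,u'} - \Xi_{s,t} \Big| \leq K \omega(s,t)^\theta \sum_{N \geq 1} (2/N)^\theta.
  \end{equation*}
\end{lemma}

\begin{proof}
  If $\cP = \{u_0 < \cdots < u_{N+1}\}$ with $N \geq 1$, then $\sum_{i=1}^N \omega(u_{i-1},u_{i+1}) \leq 2\omega(s,t)$. Hence there is an interior point whose removal changes the sum by at most $K (2\omega(s,t)/N)^\theta$. Repeat until no interior point is left.
\end{proof}

\begin{lemma}\label{lem:a priori}
  Let $Z$ solve $\d Z = F(Z) \dd \bX + \d B$ on $J$. Suppose that $\|F\|_{C^2_b} \leq L$ and that, for some control $w \leq L$,
  \begin{equation*}
    |X_{s,t}| \leq L w^\alpha \qquad \text{and} \qquad |\X_{s,t}| + |B_{s,t}| \leq L w^{2\alpha} \qquad \text{on } J.
  \end{equation*}
  Then, for $s \leq u \leq t$ in $J$, with implicit constants depending only on $\alpha$ and $L$,
  \begin{gather}
    |\delta\Xi_{s,u,t}| \lesssim |X_{s,u}| \, w^{2\alpha} + (1 \wedge |R_{s,u}|) \, w^\alpha, \label{eq:defect}\\
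    |R_{s,t}| \lesssim w^{2\alpha} \qquad \text{and} \qquad |Z_{s,t}| \lesssim w^\alpha. \label{eq:a priori}
  \end{gather}
\end{lemma}

\begin{proof}
  \emph{Step 1.} By Chen's relation,
  \begin{equation*}
    \delta\Xi_{s,u,t} = \big( F(Z_u) - F(Z_s) - \D F(Z_s)[F(Z_s) X_{s,u}] \big) X_{u,t} + \big( G(Z_u) - G(Z_s) \big) \X_{u,t}.
  \end{equation*}
  Replace $Z_u$ by $Z_u - R_{s,u} = Z_s + F(Z_s) X_{s,u}$. As $F$ and $G$ are bounded and Lipschitz, this changes each of the two brackets by $O(1 \wedge |R_{s,u}|)$. After the replacement, the first bracket is $O(|X_{s,u}|^2)$ by Taylor's formula, and the second is $O(|X_{s,u}|)$. Since $w \leq L$, this gives \eqref{eq:defect}.

  \emph{Step 2.} Define the control $v := w + \|R\|_{p'/2,[s,t]}^{p'/2}$, which is finite because $\|R\|_{p/2} < \infty$. Since $2\alpha > \frac{2}{3}$, we have
  \begin{equation*}
    1 \wedge |R_{s,u}| \leq 1 \wedge v^{2\alpha} \leq v^{2/3} \qquad \text{and} \qquad w^{2\alpha} \lesssim v^{2/3},
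  \end{equation*}
  so \eqref{eq:defect} yields $|\delta\Xi_{s,u,t}| \lesssim v^{2/3} w^\alpha$. This is a control raised to the power $\frac{2}{3} + \alpha > 1$. By Lemma~\ref{lem:sewing} and \eqref{eq:solution},
  \begin{equation*}
    |R_{s,t}| \leq |Z_{s,t} - B_{s,t} - \Xi_{s,t}| + |B_{s,t} + G(Z_s) \X_{s,t}| \lesssim v^{2/3} w^\alpha + w^{2\alpha} \lesssim v^{2/3} w^{2\alpha - 2/3}.
  \end{equation*}
  That is, $|R_{s,t}|^{p'/2} \lesssim v^\lambda w^{1-\lambda}$ with $\lambda := p'/3 < 1$. The right-hand side is a control which dominates $w$, whence
  \begin{equation*}
    v \lesssim v^\lambda w^{1-\lambda}.
  \end{equation*}
  As $v$ is finite, it follows that $v \lesssim w$, which proves \eqref{eq:a priori}.
\end{proof}

\subsection{Error bound for the Euler scheme}\label{sec:error}

We now work under the hypotheses of Theorem~\ref{thm:main}, and implicit constants depend only on the quantities listed there. Replacing $Y_t$, $Y^n_t$, $b$ and $\sigma$ by $(t,Y_t)$, $(\ut,Y^n_t)$, $(1,b)$ and $(0,\sigma)$, we may assume that the coefficients do not depend on time.

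Fix $n$, write $t_k := t^n_k$, and call the half-open intervals $[t_k,t_{k+1})$ \emph{cells}. Let $\epsilon > 0$ be the sum in brackets in \eqref{eq:rate}, and put $A := I - I^n$, so that $A_{s,t} = \X_{s,t} - \X^n_{s,t}$. The next lemma collects what we need from Property (RIE).

\begin{lemma}\label{lem:RIE}
  We have $\epsilon \lesssim 1$, and there is a control $w \lesssim 1$ such that
  \begin{align}
    &|X_{s,t}| \lesssim w^\alpha, \quad |\X_{s,t}| \lesssim w^{2\alpha}, \quad t - s \leq w && \text{on } [0,T], \label{eq:global}\\
    &|X_{s,t}| \lesssim \epsilon w^\alpha, \quad |\X_{s,t}| \lesssim \epsilon w^{2\alpha}, \quad t - s \leq \epsilon w^{1/q} && \text{on each cell}, \label{eq:cell}\\
    &|\X^n_{s,t}| \lesssim w^{2\alpha}, \quad |A_{s,t}| \lesssim \epsilon w^{2\alpha} && \text{on } \cP^n. \label{eq:grid}
  \end{align}
\end{lemma}

\begin{proof}
  Let $n \to \infty$ for a moment. Then $X_{\ut} \to X_t$ and $I^n_{\ut} = I^n_t - X_{\ut} \otimes X_{\ut,t} \to I_t$, so $\X^n_{\us,\ut} \to \X_{s,t}$. Summing over any fixed partition and using (iii), we find that $\|\X\|_{p/2}^{p/2} \leq w_0(0,T)$. Thus
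  \begin{equation*}
    w(s,t) := w_0(s,t) + \|\X\|_{p/2,[s,t]}^{p/2} + (t - s) \lesssim 1.
  \end{equation*}
  This control dominates $|X_{s,t}|^p$ and $|\X_{s,t}|^{p/2}$, and on $\cP^n$ also $|\X^n_{s,t}|^{p/2}$. This gives the bounds which do not involve $\epsilon$.

  Let $\eta := \|X^n - X\|_\infty + \|A\|_\infty$. Since $A_t = \X_{0,\ut} - \X^n_{0,\ut} + \X_{\ut,t}$, we have $\eta \lesssim 1$, and so $\epsilon \lesssim 1$. Clearly $|A_{s,t}| \leq 2\eta$. If $s$ and $t$ lie in one cell, then
  \begin{equation*}
    |X_{s,t}| \leq 2\eta, \qquad |\X_{s,t}| = |A_{s,t} - X_{\us,s} \otimes X_{s,t}| \lesssim \eta, \qquad t - s \leq |\cP^n|^{1 - 1/q} w^{1/q}.
  \end{equation*}
  The remaining bounds follow, because $\eta \wedge w^{i/p} \leq \eta^{1 - p/p'} w^{i/p'} \leq \epsilon w^{i\alpha}$ for $i = 1, 2$.
\end{proof}

The failure of $Y$ to satisfy the Euler recursion is measured by the \emph{residual} $E$, the path on $\cP^n$ defined by $E_0 = 0$ and
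\begin{equation}\label{eq:residual}
  Y_{t_k,t_{k+1}} = b(Y_{t_k}) (t_{k+1} - t_k) + \sigma(Y_{t_k}) X_{t_k,t_{k+1}} + E_{t_k,t_{k+1}}.
\end{equation}
We first show that the residual is small.

\begin{lemma}\label{lem:consistency}
  We have $|Y_{s,t}| \lesssim \epsilon w^\alpha$ on each cell, and $|E_{s,t}| \lesssim \epsilon w^{2\alpha}$ on $\cP^n$.
\end{lemma}

\begin{proof}
  We use the notation of Section~\ref{sec:prelim} with $Z = Y$, $F = \sigma$ and $B = \int_0^\cdot b(Y_s) \dd s$. Let $\beta := 2\alpha \wedge \frac{1}{q}$, so that $\alpha + \beta > 1$ and $\beta > \alpha$.

  \emph{Step 1.} By \eqref{eq:global}, Lemma~\ref{lem:a priori} applies on $[0,T]$ with the control $w$. Hence \eqref{eq:defect} holds there, and $|Y_{s,t}| \lesssim w^\alpha$. By \eqref{eq:cell} and $\epsilon \lesssim \epsilon^{1/2}$, the lemma also applies on each cell with the control $\epsilon^{p'/2} w + (t - s)^{p'/2}$. On each cell we therefore have
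  \begin{equation*}
    |R_{s,t}| \lesssim \epsilon w^{2\alpha} + (t - s) \lesssim \epsilon w^\beta \qquad \text{and} \qquad |Y_{s,t}| \lesssim |X_{s,t}| + |R_{s,t}| \lesssim \epsilon w^\alpha.
  \end{equation*}

  \emph{Step 2.} Let $t_k \leq s < u < t \leq t_{k+1}$. Then $s$ and $u$ lie in one cell, even if $t$ does not, so \eqref{eq:defect}, \eqref{eq:cell} and Step~1 give $|\delta\Xi_{s,u,t}| \lesssim \epsilon w^{\alpha + \beta}$. By Lemma~\ref{lem:sewing} on $[t_k,t_{k+1}]$,
  \begin{equation*}
    |Y_{t_k,t_{k+1}} - B_{t_k,t_{k+1}} - \Xi_{t_k,t_{k+1}}| \lesssim \epsilon w(t_k,t_{k+1})^{\alpha + \beta} \lesssim \epsilon w(t_k,t_{k+1}).
  \end{equation*}
  Step~1 also gives $|B_{t_k,t_{k+1}} - b(Y_{t_k})(t_{k+1} - t_k)| \lesssim \epsilon (t_{k+1} - t_k)$. As $\X_{t_k,t_{k+1}} = A_{t_k,t_{k+1}}$, we obtain
  \begin{equation}\label{eq:one step}
    |E_{t_k,t_{k+1}} - G(Y_{t_k}) A_{t_k,t_{k+1}}| \lesssim \epsilon w(t_k,t_{k+1}).
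  \end{equation}

  \emph{Step 3.} On $\cP^n$, let $\Gamma_{s,t} := G(Y_s) A_{s,t}$. By \eqref{eq:grid} and Step~1, $|\Gamma_{s,t}| \lesssim \epsilon w^{2\alpha}$ and
  \begin{equation*}
    |\delta\Gamma_{s,u,t}| = |(G(Y_u) - G(Y_s)) A_{u,t}| \lesssim \epsilon w^{3\alpha}.
  \end{equation*}
  Lemma~\ref{lem:sewing} gives $|\sum_{s \leq t_k < t} \Gamma_{t_k,t_{k+1}}| \lesssim \epsilon w^{2\alpha}$. Summing \eqref{eq:one step} over the same indices $k$, we conclude that $|E_{s,t}| \lesssim \epsilon w^{2\alpha} + \epsilon w \lesssim \epsilon w^{2\alpha}$.
\end{proof}

One more application of the a priori estimate turns this into a bound on the error.

\begin{lemma}\label{lem:stability}
  The error $U := Y - Y^n$ satisfies $|U_{s,t}| \lesssim \epsilon w^\alpha$ on $\cP^n$.
\end{lemma}

\begin{proof}
  \emph{Step 1.} Fix a smooth compactly supported map $\chi$ with $\chi(z) = z$ for $|z| \leq 1$, and let
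  \begin{equation*}
    F(y,y',z) := \Big( \sigma(y), \ \sigma(y'), \ \int_0^1 \D\sigma(y' + r(y - y'))[\chi(z)] \dd r \Big).
  \end{equation*}
  Then $\|F\|_{C^2_b} \lesssim 1$. If $z = (y - y')/M$ and $|z| \leq 1$, then the last component equals $(\sigma(y) - \sigma(y'))/M$.

  Put $M_j := \epsilon + \max_{k \leq j} |U_{t_k}|$. Fix $j \geq 1$, let $M := M_{j-1}$, and consider $Z := (Y,Y^n,U/M)$ on $J := \{t_0, \ldots, t_j\}$. For $k < j$ we have $|U_{t_k}| \leq M$, so \eqref{eq:Euler} and \eqref{eq:residual} give $Z_{t_k,t_{k+1}} = F(Z_{t_k}) X_{t_k,t_{k+1}} + B_{t_k,t_{k+1}}$, where $B$ is a path with increments
  \begin{equation*}
    B_{t_k,t_{k+1}} = \Big( b(Y_{t_k}), \, b(Y^n_{t_k}), \, \frac{b(Y_{t_k}) - b(Y^n_{t_k})}{M} \Big) (t_{k+1} - t_k) + \Big( E_{t_k,t_{k+1}}, \, 0, \, \frac{E_{t_k,t_{k+1}}}{M} \Big).
  \end{equation*}
  Since $\X^n_{t_k,t_{k+1}} = 0$, this says that $Z$ solves \eqref{eq:solution} on $J$ with the driver $(X,\X^n)$. As $b$ is bounded and Lipschitz and $M \geq \epsilon$, Lemma~\ref{lem:consistency} shows that $|B_{s,t}| \lesssim (t - s) + w^{2\alpha} \lesssim w^{2\alpha}$. By \eqref{eq:global} and \eqref{eq:grid}, Lemma~\ref{lem:a priori} applies with $L \lesssim 1$ independent of $j$. Its bound on the last component of $Z$ reads
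  \begin{equation}\label{eq:increment}
    |U_{t_i,t_j}| \leq K M_{j-1} w(t_i,t_j)^\alpha \qquad \text{for all } i < j,
  \end{equation}
  for some constant $1 \leq K \lesssim 1$.

  \emph{Step 2.} It remains to show that $M_{N_n} \lesssim M_0 = \epsilon$. By \eqref{eq:increment},
  \begin{equation}\label{eq:growth}
    M_j - M_i \leq \max_{i < k \leq j} |U_{t_i,t_k}| \leq K M_{j-1} w(t_i,t_j)^\alpha.
  \end{equation}
  Starting from $i = 0$, pass from $i$ to the first $j$ with $M_j \geq 2M_i$, for as long as there is one. For such a pair, $M_j - M_i \geq M_j/2$, so \eqref{eq:growth} forces $w(t_i,t_j) \geq (2K)^{-p'}$. There are thus at most $(2K)^{p'} w(0,T) \lesssim 1$ steps. In each of them, \eqref{eq:growth} for the pair $(j-1,j)$ gives $M_j \lesssim M_{j-1} < 2M_i$. After the last step the sequence grows by a factor less than $2$. Hence $M_{N_n} \lesssim M_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
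  Write $Y_t - Y^n_t = U_{\ut} + Q_t$ with $Q_t := Y_{\ut,t}$, and let $\cP$ be any partition of $[0,T]$. By Lemma~\ref{lem:stability},
  \begin{equation*}
    \sum_{[s,t] \in \cP} |U_{\us,\ut}|^{p'} \lesssim \epsilon^{p'} \sum_{[s,t] \in \cP} w(\us,\ut) \leq \epsilon^{p'} w(0,T).
  \end{equation*}
  If $s$ and $t$ lie in one cell, then $Q_{s,t} = Y_{s,t}$. For the other intervals $[s,t] \in \cP$ we use $|Q_{s,t}| \leq |Q_s| + |Q_t|$. Each cell contains at most one left and one right endpoint of these intervals, and $Q_T = 0$. The first bound of Lemma~\ref{lem:consistency} therefore gives
  \begin{equation*}
    \sum_{[s,t] \in \cP} |Q_{s,t}|^{p'} \lesssim \epsilon^{p'} \Big( \sum_{[s,t] \in \cP} w(s,t) + \sum_k w(t_k,t_{k+1}) \Big) \leq 2 \epsilon^{p'} w(0,T).
  \end{equation*}
  Thus $\|Y - Y^n\|_{p'} \lesssim \epsilon$, which is \eqref{eq:rate}. Every $q$ close enough to $1$ is admissible, and $\epsilon \to 0$ as $n \to \infty$ by Property (RIE), so the convergence follows.
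\end{proof}

\begin{remark}\label{rem:solution}
  In \cite{AKLP23}, the remainder $R$ of a solution need only have finite $r$-variation for some $r \in [\frac{p}{2},2)$ with $\theta := \frac{1}{p} + \frac{1}{r} > 1$. This gives the same solutions of \eqref{eq:RDE}. Indeed, let $w$ be the control constructed in Lemma~\ref{lem:RIE}. The proof of \eqref{eq:defect} uses no regularity of $Z$, and is valid with $\frac{1}{p}$ in place of $\alpha$. With $v := w + \|R\|_{r,[s,t]}^r$, it gives $|\delta\Xi_{s,u,t}| \lesssim v^\theta$. By Lemma~\ref{lem:sewing}, $|R_{s,t}|$ is then bounded by a multiple of $w^{2/p} + v^\theta$, and so $\|R\|_{p/2} < \infty$.
\end{remark}

\begin{thebibliography}{DGHT19}

\bibitem[AKLP23]{AKLP23}
A.~L. Allan, A.~P. Kwossek, C.~Liu, and D.~J. Pr{\"o}mel, \emph{Pathwise convergence of the Euler scheme for rough and stochastic differential equations}, arXiv:2309.16489.

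\bibitem[ALP24]{ALP24}
A.~L. Allan, C.~Liu, and D.~J. Pr{\"o}mel, \emph{A c{\`a}dl{\`a}g rough path foundation for robust finance}, Finance Stoch. \textbf{28} (2024), 215--257.

\bibitem[BFT23]{BFT23}
C.~Bayer, P.~K. Friz, and N.~Tapia, \emph{Stability of deep neural networks via discrete rough paths}, SIAM J. Math. Data Sci. \textbf{5} (2023), arXiv:2201.07566.

\bibitem[Dav08]{Dav08}
A.~M. Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2008), arXiv:0710.0772.

\bibitem[DGHT19]{DGHT19}
A.~Deya, M.~Gubinelli, M.~Hofmanov{\'a}, and S.~Tindel, \emph{A priori estimates for rough PDEs with application to rough conservation laws}, J. Funct. Anal. \textbf{276} (2019), 3577--3645.

\bibitem[FdLP06]{FdLP06}
D.~Feyel and A.~de~La~Pradelle, \emph{Curvilinear integrals along enriched paths}, Electron. J. Probab. \textbf{11} (2006), 860--892.

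\bibitem[FZ18]{FZ18}
P.~K. Friz and H.~Zhang, \emph{Differential equations driven by rough paths with jumps}, J. Differential Equations \textbf{264} (2018), 6226--6301.

\bibitem[Gub04]{Gub04}
M.~Gubinelli, \emph{Controlling rough paths}, J. Funct. Anal. \textbf{216} (2004), 86--140.

\bibitem[LT19]{LT19}
Y.~Liu and S.~Tindel, \emph{First-order Euler scheme for SDEs driven by fractional Brownian motions: the rough case}, Ann. Appl. Probab. \textbf{29} (2019), 758--826.

\bibitem[Lyo98]{Lyo98}
T.~J. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana \textbf{14} (1998), 215--310.

\bibitem[PP16]{PP16}
N.~Perkowski and D.~J. Pr{\"o}mel, \emph{Pathwise stochastic integrals for model free finance}, Bernoulli \textbf{22} (2016), 2486--2520.

\bibitem[You36]{You36}
L.~C. Young, \emph{An inequality of the H{\"o}lder type, connected with Stieltjes integration}, Acta Math. \textbf{67} (1936), 251--282.

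\end{thebibliography}

\end{document}
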